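\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\AS}{\mathsf{AS}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Fit}{\mathsf{Fit}}
\newcommand{\Kept}{\mathsf{Kept}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\qwin}{q_{\mathsf{win}}}
\newcommand{\qlose}{q_{\mathsf{lose}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A Short Solution to the Value Problem for\\
Multiple-Environment MDPs with Parity Objective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a multiple-environment Markov decision process (MEMDP), one strategy has to
satisfy an objective in each of finitely many MDPs that share their states and
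actions. For parity objectives, Chatterjee, Doyen, Raskin, and Sankur proved
that the value-$1$ problem is PSPACE-complete, that it is in P for a fixed
number of environments, that pure strategies with exponential memory suffice
for it, and that the value can be approximated in double exponential space.

We give a short proof of these results from standard facts about ordinary MDPs.
The states of value~$1$ turn out to be the almost-sure winning states of one
MDP, built recursively from the pointwise minimum of the transition functions.
The only learning device is a table that counts the first $n$ outcomes of each
state-action pair. The same table reduces the approximation of the value to one
linear program. This gives an exponential-time algorithm, where the best bound
we know of was exponential space.
\end{abstract}

\section{Introduction}

A Markov decision process (MDP) describes a system in which a controller picks
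actions and the next state is drawn from a known distribution. When the
distributions are only known to come from a finite list of candidate models, we
obtain a multiple-environment MDP (MEMDP), introduced by Raskin and
Sankur~\cite{RS14}. The controller sees the states but is not told which model,
or \emph{environment}, generates them, and a strategy is judged by its worst
environment. The \emph{limit-sure} problem asks whether the objective can be
satisfied with probability arbitrarily close to~$1$. The \emph{gap} problem asks
for the best achievable probability up to a given error. Both are undecidable
in partially observable MDPs~\cite{GO10,MHC03}.

For MEMDPs with parity objectives, the case of two environments was treated
in~\cite{RS14}. With arbitrarily many environments, winning with probability
exactly~$1$ was shown PSPACE-complete in~\cite{VJJ23,SVJ24}. Chatterjee, Doyen,
Raskin, and Sankur~\cite{CDRS25} then proved that $(a)$~the limit-sure problem
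is PSPACE-complete, is in P for a fixed number of environments, and needs only
pure strategies with exponential memory, and that $(b)$~the gap problem is in
double exponential space. Bordais and Raskin~\cite{BR26} improved~$(b)$ to
EXPSPACE, and to PSPACE for probabilities written in unary, by analyzing
Bayesian beliefs. They use~$(a)$ as a black box, and we know of no proof
of~$(a)$ other than the original one.

That proof puts the MEMDP in a normal form, classifies the end-components common
to all environments, removes some of them, and reduces what remains to
almost-sure winning in an MEMDP, which has its own recursive algorithm. The
original proof of~$(b)$ collapses end-components, controls dependent samples by
a covariance computation, and ends in the existential theory of the reals.

In this paper we prove $(a)$ and $(b)$ without any of these steps. The idea
for~$(a)$ is that \emph{disagreement between environments can be counted as a
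win}. Call an action safe if it leads to a limit-sure winning state whenever its
outcome makes us discard some environments. For a safe action, keep only the
probability mass on which all environments agree and send the rest to a winning
sink. Send unsafe actions to a losing sink. The almost-sure winning states of
this ordinary MDP are exactly the limit-sure winning states of the MEMDP
(Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient}). The strategy that
witnesses this remembers only a table of bounded counters. For~$(b)$, we observe
that this table also determines the likelihood ratios of the environments not
yet discarded. The gap problem then becomes a linear program of exponential
size, so it is in EXPTIME (Theorem~\ref{thm:gap}). This improves the general
bound of~\cite{BR26}, though not their bound for unary probabilities.

Several ingredients are borrowed. Recursion on sets of environments is used
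in~\cite{VJJ23,SVJ24,CDRS25}. Telling environments apart by empirical
frequencies comes from~\cite{RS14,CDRS25}, and our safe actions are a variant of
the limit-sure safe actions of~\cite{CDRS25}. Declaring a state-action pair
known after $n$ samples is standard in reinforcement learning~\cite{KS02,BT02},
where it has been combined with elimination from a finite set of
models~\cite{BL13}. The pointwise minimum of distributions is familiar from
maximal couplings. The passage from worst-case environments to priors by a
minimax argument is in~\cite{BR26}, and linear programs for MDPs with several
objectives are in~\cite{EKVY08}. The lower bound is a reduction from QBF in the
manner of~\cite{PT87,VJJ23}, included for completeness. Our contribution is the
characterization of limit-sure winning and the use of one table for both
problems.

\section{Definitions}

We write $\D(X)$ for the set of probability distributions on a finite set $X$.

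\subsection{Markov Decision Processes}

An \emph{MDP} $N$ has a finite set $Q$ of states, a nonempty set $A_q$ of
actions for each state $q$, taken from a finite set $A$, and a distribution
$\delta(q,a)\in\D(Q)$ for each \emph{pair} $(q,a)$ with $a\in A_q$. A
\emph{transition} is a triple $t=(q,a,q')$ made of a pair and a state, and
$\delta(t)=\delta(q,a)(q')$ is its probability. A \emph{run} is an infinite
sequence $q_0a_0q_1a_1\ldots$ with $a_i\in A_{q_i}$. A \emph{history} $\rho$ is
a finite prefix of a run that ends in a state, denoted $\last(\rho)$. We allow
transitions of probability~$0$, so runs and histories do not depend on $\delta$.

\paragraph{Strategies and objectives.}
A \emph{strategy} $\sigma$ maps each history $\rho$ to a distribution on
$A_{\last(\rho)}$. It is \emph{pure} if it never randomizes. It has
\emph{memory} $k$ if its choice depends only on $\last(\rho)$ and on the state
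of a $k$-state deterministic automaton that reads the transitions of $\rho$, and
it is \emph{memoryless} if $k=1$. Together with an initial state $q$, it induces
the usual probability measure $\pr_q^\sigma(N,\cdot)$ on runs. For a measure
$\mu$ on runs, $\mu(\rho)$ is the measure of the set $\Cyl(\rho)$ of runs
extending $\rho$.

Throughout, each state has a priority in $\mathbb{N}$, and the \emph{parity
objective} $\varphi$ is the set of runs in which the least priority seen
infinitely often is even. Membership in $\varphi$ is unaffected by finite
prefixes. We write $\AS(N)$ for the set of states $q$ with
$\sup_\sigma\pr_q^\sigma(N,\varphi)=1$.

\paragraph{Standard facts.}
An \emph{end-component} is a nonempty set of pairs whose transitions of positive
probability stay among the states of these pairs and connect them strongly. It
is \emph{even} if the least priority of its states is even. We use the following
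facts; see~\cite{dA97,CJH04,BK08} for the first two and~\cite{Hoe63} for the
third.
\begin{itemize}
\item[(F1)] Every MDP $N$ has a pure memoryless strategy that maximizes the
probability of $\varphi$ from all states at once. From $\AS(N)$, this strategy
wins with probability~$1$ and hence stays in $\AS(N)$. The set $\AS(N)$ is
computable in polynomial time.
\item[(F2)] Under any strategy, the pairs played infinitely often almost surely
form an end-component. From a state of an even end-component, some strategy
stays in it and wins almost surely. The set of states of even end-components is
computable in polynomial time.
\item[(F3)] The average of $n$ independent, identically distributed Bernoulli
variables differs from its mean by at least $x$ with probability at most
$2\exp(-2nx^2)$.
\end{itemize}

We compare different MDPs by means of a routine observation.

\begin{lemma}\label{lem:compare}
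Let $\mu,\mu'$ be finite Borel measures on runs and let $B$ be a Borel set. If
every run in $B$ has infinitely many prefixes $\rho$ with
$\mu(\rho)\le\mu'(\rho)$, then $\mu(B)\le\mu'(B)$.
\end{lemma}

\begin{proof}
Let $U\supseteq B$ be open. For each run in $B$, take its shortest prefix $\rho$
with $\Cyl(\rho)\subseteq U$ and $\mu(\rho)\le\mu'(\rho)$. The distinct
cylinders so obtained are disjoint and cover $B$, so $\mu(B)\le\mu'(U)$. By
outer regularity, the infimum of $\mu'(U)$ over all such $U$ is $\mu'(B)$.
\end{proof}

\subsection{Multiple-Environment MDPs}

An \emph{MEMDP} $M$ is a family of MDPs $M[e]$, indexed by a nonempty finite set
$E$ of \emph{environments}, that differ only in their transition functions
$\delta_e$. Probabilities are rationals written in binary, $|M|$ is the size of
the encoding, and $m\le|Q|^2|A|$ is the number of transitions. For nonempty
$K\subseteq E$, the MEMDP $M[K]$ keeps only the environments in $K$.
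Environments $e$ and $f$ \emph{agree} on $(q,a)$ if
$\delta_e(q,a)=\delta_f(q,a)$. When the initial state is clear, $\pr_e^\sigma$
denotes the measure induced by $\sigma$ in $M[e]$.

\paragraph{Decision problems.}
The \emph{value} of a state $q$ is
\[
  \Val_q(M)=\sup_\sigma\,\min_{e\in E}\,\pr_q^\sigma(M[e],\varphi).
\]
The state is \emph{limit-sure winning} if its value is~$1$, and $W_K$ denotes
the set of limit-sure winning states of $M[K]$. The \emph{limit-sure problem}
asks whether $q\in W_E$. In the \emph{gap problem} we are also given rationals
$\alpha,\eps\in(0,1)$ in binary. The answer must be \textsf{Yes} if some
strategy wins from $q$ with probability at least $\alpha$ in every environment.
It must be \textsf{No} if every strategy wins from $q$ with probability less
than $\alpha-\eps$ in some environment. Otherwise either answer is allowed.

\section{Limit-Sure Winning}

\subsection{Examples}

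The following two situations, adapted from~\cite{CDRS25}, are handled by
separate arguments there. Each has two environments $e_1,e_2$.

In the first, the controller may toss a coin as often as it likes and must
eventually name the environment. Heads has probability $\frac13$ in $e_1$ and
$\frac23$ in $e_2$. Guessing after many tosses wins with probability close
to~$1$.

In the second, action $a$ loops forever in $e_2$, while in $e_1$ it loops or
reaches the goal, each with probability $\frac12$. Action $b$ wins in $e_2$ and
loses in $e_1$. Playing $a$ many times and then $b$ wins with probability close
to~$1$.

In both cases the controller repeats, at no risk, an action on which the
environments disagree. The pointwise minimum of the two distributions has total
mass $\frac23$ in the first case and $\frac12$ in the second. If the missing
mass is sent to a winning sink, repeating the action wins almost surely. We show
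that this accounts for all limit-sure winning.

\subsection{Tables and Learning}\label{sec:tables}

Fix $\eps\in(0,1)$. Let $\eta$ be the least nonzero number of the form
$|\delta_e(t)-\delta_f(t)|$, or $1$ if there is none, and let
\[
  n=\lceil 2/\eta^2\rceil\cdot\lceil\log_2(2m/\eps)\rceil .
\]
A \emph{table} $c$ assigns a count $c(t)\in\mathbb{N}$ to each transition, with
$\sum_{q'}c(q,a,q')\le n$ for every pair $(q,a)$. The pair is \emph{full} in $c$
if equality holds. The table $c+t$ is $c$ if the pair of $t$ is full, and
otherwise is $c$ with $c(t)$ incremented. Reading the transitions of a history
$\rho$, starting from the zero table, gives a table $c_\rho$, which counts the
first $n$ outcomes of each pair. Along a run the table changes finitely often,
and we call its final value $c_\infty$. There are at most $(n+1)^m$ tables.
Since $\eta\ge2^{-O(|M|)}$, this number is exponential in $|M|$, and
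polylogarithmic in $1/\eps$ for fixed $M$.

Let $\Fit(c)$ be the set of environments $e$ that pass two tests for every
transition $t$:
\begin{itemize}
\item if $c(t)>0$, then $\delta_e(t)>0$;
\item if the pair of $t$ is full in $c$, then $|c(t)/n-\delta_e(t)|<\eta/2$.
\end{itemize}
All environments fit the zero table. An update only adds tests, so
$\Fit(c+t)\subseteq\Fit(c)$. Let $\Kept_e$ be the set of runs with
$e\in\Fit(c_\infty)$, that is, those on which $e$ is never discarded.

For $K\subseteq E$ and $t=(q,a,q')$, let $K_t=\{e\in K\mid\delta_e(t)>0\}$. If
$K_t$ is nonempty, the \emph{refinements of $K$ by $t$} are $K_t$ and the
equivalence classes of $K_t$ for agreement on $(q,a)$. If $K_t$ is empty, there
are none. Refinements do not depend on $\eps$.

\begin{lemma}\label{lem:table}
\begin{enumerate}
\item The environments of $\Fit(c)$ agree on every pair that is full in $c$.
\item If $e\in\Fit(c+t)$ and $\delta_e(t)>0$, then $\Fit(c+t)$ is a refinement
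of $\Fit(c)$ by $t$.
\item From every state, for every strategy $\sigma$ and every environment $e$,
we have $\pr_e^\sigma(\Kept_e)\ge1-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two probabilities at distance less than $\eta/2$ from $c(t)/n$ differ by
less than $\eta$, so they are equal.

(2) Let $K=\Fit(c)$. If the pair of $t$ is full in $c$, then $\Fit(c+t)=K$, and
$K=K_t$ by~(1). If it is not full in $c+t$, then $\Fit(c+t)=K_t$. Otherwise it
has just become full. The new tests concern only this pair and $e$ passes them,
so by~(1), $\Fit(c+t)$ is the class of $e$ in $K_t$.

(3) We sample in advance, as is usual for bandits~\cite{LS20}. For each pair
$(q,a)$, draw an infinite list of states with law $\delta_e(q,a)$, all draws
being independent. When $\sigma$ plays $(q,a)$ for the $j$th time, move to the
$j$th entry of its list. Each step reads a fresh entry, so the run has law
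$\pr_e^\sigma$. Almost surely $e$ never fails the first test. It can fail the
second test for $t=(q,a,q')$ only if the frequency of $q'$ in the first $n$
entries of the list of $(q,a)$ differs from $\delta_e(t)$ by at least $\eta/2$.
By (F3) this has probability at most $2\exp(-n\eta^2/2)\le\eps/m$. Now sum over
the $m$ transitions.
\end{proof}

\subsection{Characterization and Algorithm}

Let $K\subseteq E$ be nonempty. A pair $(q,a)$ is \emph{$K$-safe} if
\[
  q'\in W_J\quad\text{for every state $q'$ and every refinement $J\neq K$ of
  $K$ by $(q,a,q')$.}
\]
The MDP $N_K$ has the states, actions, and priorities of $M$, together with a
sink $\qwin$ of priority~$0$ and a sink $\qlose$ of priority~$1$. Its
transitions are as follows.
\begin{itemize}
\item A $K$-safe pair $(q,a)$ leads to each $q'\in Q$ with probability
$\min_{e\in K}\delta_e(q,a)(q')$, and to $\qwin$ with the remaining probability.
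\item Every other pair of $M$ leads to $\qlose$ with probability~$1$.
\end{itemize}
If all environments of $K$ agree on a pair, then $K$ is the only refinement by
its transitions. Such a pair is $K$-safe and has the same distribution in $N_K$
as in each $M[e]$ with $e\in K$.

Let $X_K=\AS(N_K)\cap Q$. The next two lemmas show that $W_K=X_K$.

\begin{lemma}\label{lem:necessary}
For every nonempty $K\subseteq E$, we have $W_K\subseteq X_K$.
\end{lemma}

\begin{proof}
Let $\nu$ be the least positive transition probability in $M$. As there are
finitely many states and sets of environments, there is $\theta>0$ such that,
whenever $q'\notin W_J$, every strategy from $q'$ loses with probability at
least $\theta$ in some environment of $J$.

Let $q_0\in W_K$ and $\xi>0$. Take a strategy $\sigma$ from $q_0$ with
$\sum_{e\in K}\pr_e^\sigma(\neg\varphi)\le\xi$, and let $\mu$ be the measure
obtained by playing $\sigma$ in $N_K$. By the definition of $N_K$,
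\begin{equation}\label{eq:dom}
  \mu(\rho)\le\pr_e^\sigma(\rho)\quad
  \text{for all $e\in K$ and all histories $\rho$ of $M$.}
\end{equation}
There are two ways to lose in $N_K$. The first is to stay in $Q$ and violate
$\varphi$. By~\eqref{eq:dom} and Lemma~\ref{lem:compare}, this has probability
at most $\xi$.

The second is to reach $\qlose$. This has probability
$\ell=\sum_{\rho a}\mu(\rho)\,\sigma(\rho)(a)$, where $\rho$ ranges over the
histories of $M$ that use only $K$-safe pairs and $a$ over the actions for which
$(\last(\rho),a)$ is not $K$-safe. For each such $\rho a$, there are a
transition $t=(\last(\rho),a,q')$ and a set $J\subseteq K_t$ with
$q'\notin W_J$. The continuation of $\sigma$ after $\rho aq'$ therefore loses
with probability at least $\theta$ in some $e\in J$, and $\delta_e(t)\ge\nu$.
Using~\eqref{eq:dom}, we get
\[
  \sum_{e\in K}\pr_e^\sigma(\text{the run extends $\rho a$ and violates }\varphi)
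  \;\ge\;\mu(\rho)\,\sigma(\rho)(a)\,\nu\theta .
\]
The events on the left are disjoint for distinct $\rho a$, so summing gives
$\xi\ge\ell\nu\theta$.

Thus $\mu(\neg\varphi)\le\xi+\xi/(\nu\theta)$. As $\xi$ is arbitrary,
$q_0\in\AS(N_K)$.
\end{proof}

\begin{lemma}\label{lem:sufficient}
For every $q_0\in X_K$ and $\eps\in(0,1)$, some pure strategy with memory at
most $(n+1)^m$ wins from $q_0$ with probability at least $1-\eps$ in every
environment of $K$. In particular, $X_K\subseteq W_K$.
\end{lemma}

\begin{proof}
Passing to $M[K]$ does not change the MDPs $N_J$ with $J\subseteq K$ and does
not increase $n$, so we may assume $K=E$. For each nonempty $J$, let $\tau_J$ be
the strategy given by (F1) for $N_J$. Define
\[
  \sigma(\rho)=\tau_{\Fit(c_\rho)}(\last(\rho)),
\]
with an arbitrary fixed action for each state when $\Fit(c_\rho)$ is empty. This
strategy is pure, and its memory is the table.

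Fix $e\in E$, and call a history $\rho$ from $q_0$ \emph{live} if
$\pr_e^\sigma(\rho)>0$ and $e\in\Fit(c_\rho)$. Prefixes of live histories are
live. We claim that every live history $\rho$ ends in $X_{\Fit(c_\rho)}$. This
holds for $\rho=q_0$. Suppose that it holds for $\rho$, and that extending
$\rho$ by $t=(q,a,q')$ gives a live history. Let $J=\Fit(c_\rho)$ and
$J'=\Fit(c_\rho+t)$. Since $q\in X_J$ and $a=\tau_J(q)$, all successors of
$(q,a)$ in $N_J$ lie in $\AS(N_J)$, and in particular $(q,a)$ is $J$-safe. By
Lemma~\ref{lem:table}(2), $J'$ is a refinement of $J$ by $t$.
\begin{itemize}
\item If $J'\neq J$, then $q'\in W_{J'}$ by safety, so $q'\in X_{J'}$ by
Lemma~\ref{lem:necessary}.
\item If $J'=J$, then $J_t=J$, so $t$ has positive probability in $N_J$ and
$q'\in X_J$.
\end{itemize}
This proves the claim.

Now let $\rho$ be live, let $J=\Fit(c_\rho)$, and consider the continuations of
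$\rho$ that use only pairs full in $c_\rho$. Along them the table does not
change, so $\sigma$ plays $\tau_J$. By Lemma~\ref{lem:table}(1), these pairs
have the same distributions in $M[e]$ as in $N_J$. By the claim, $\tau_J$ wins
almost surely in $N_J$ from $\last(\rho)$. So by Lemma~\ref{lem:compare}, the
continuations of this kind that violate $\varphi$ have probability~$0$ in
$M[e]$.

On every run the table eventually stops changing. Hence almost every run in
$\Kept_e$ is such a continuation of one of the countably many live histories.
It follows that $\pr_e^\sigma(\Kept_e\cap\neg\varphi)=0$, and
Lemma~\ref{lem:table}(3) gives $\pr_e^\sigma(\varphi)\ge1-\eps$.
\end{proof}

\paragraph{Algorithm.}
The equality $W_K=X_K$ gives the following procedure for computing $W_K$.
\begin{enumerate}
\item For each transition $t=(q,a,q')$ and each refinement $J\neq K$ of $K$ by
$t$, compute $W_J$ recursively, and mark $(q,a)$ as unsafe if $q'\notin W_J$.
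\item Build $N_K$ and return $\AS(N_K)\cap Q$.
\end{enumerate}
No separate base case is needed, as a singleton has no refinement other than
itself.

\begin{theorem}\label{thm:ls}
For MEMDPs with parity objectives, the limit-sure problem is PSPACE-complete. It
can be solved in time $2^{|E|}\cdot|M|^{O(1)}$, which is polynomial for a fixed
number of environments. From a limit-sure winning state, for every $\eps>0$, a
pure strategy with exponential memory wins with probability at least $1-\eps$ in
all environments.
\end{theorem}

\begin{proof}
The statement on strategies follows from Lemmas~\ref{lem:necessary}
and~\ref{lem:sufficient}. Each call of the procedure makes at most $m(|E|+1)$
recursive calls, all on strictly smaller sets, and otherwise takes polynomial
time by (F1). The recursion has depth at most $|E|$, so it runs in polynomial
space. If results are stored, each subset of $E$ is solved at most once, which
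gives the time bound.

For hardness, take a quantified Boolean formula in prenex conjunctive normal
form, with variables $x_1,\dots,x_k$ quantified in this order. There is one
environment for each clause. The states are $v_1,\dots,v_{k+1}$, the $2k$
literals, and $\qwin$. The states $v_{k+1}$ and $\qwin$ are sinks, $\qwin$ has
priority~$0$, and all other states have priority~$1$. From $v_i$ with $i\le k$,
the next state is $x_i$ or $\neg x_i$. The controller chooses it if $x_i$ is
existential, and a fair coin chooses it otherwise. In the environment of clause
$C$, a literal over $x_i$ leads to $\qwin$ if it belongs to $C$, and to
$v_{i+1}$ otherwise. So in this environment a play from $v_1$ loses exactly when
it traces an assignment falsifying $C$.

If the formula is true, choosing the existential values so as to keep it true
wins with probability~$1$ in every environment. If it is false, fix any strategy
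and build a history from $v_1$ to $v_{k+1}$ as follows. At an existential
variable, take a value that the strategy chooses with probability at least
$\frac12$. At a universal variable, take a value that keeps the formula false.
The resulting assignment falsifies some clause, and in the environment of that
clause the history has probability at least $2^{-k}$. Hence $v_1$ is limit-sure
winning if and only if the formula is true.
\end{proof}

\section{The Gap Problem}

We keep $\eps$, $n$, and the tables of Section~\ref{sec:tables}, and fix an
initial state $q_0$. For a strategy $\sigma$, let
$x_e(\sigma)=\pr_e^\sigma(\varphi\cap\Kept_e)$, and let
$\lambda=\sup_\sigma\min_e x_e(\sigma)$. By Lemma~\ref{lem:table}(3),
\begin{equation}\label{eq:approx}
  \Val_{q_0}(M)-\eps\;\le\;\lambda\;\le\;\Val_{q_0}(M).
\end{equation}
We compute $\lambda$ exactly. We first express all the numbers $x_e(\sigma)$ as
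expectations in a single MDP, and then write a linear program for that MDP.

\subsection{One MDP for All Environments}

The states of the MDP $\widehat M$ are the tuples $(q,c)$, where $q\in Q$ and
$c$ is a table. Such a state has the actions and the priority of $q$. For
$t=(q,a,q')$, action $a$ leads from $(q,c)$ to $(q',c+t)$ with probability
\[
  \begin{cases}
    \delta_e(t) & \text{if $(q,a)$ is full in $c$ and $e\in\Fit(c)$,}\\
    1/|Q|       & \text{if $(q,a)$ is not full in $c$, or $\Fit(c)$ is empty.}
  \end{cases}
\]
The choice of $e$ is irrelevant by Lemma~\ref{lem:table}(1). Let
$\widehat\delta$ denote this transition function, and let $s_0$ be $q_0$ with
the zero table. The table is a function of the history, so we identify the runs
and strategies of $\widehat M$ from $s_0$ with those of $M$ from $q_0$. We write
$\widehat\pr^\sigma_s$ and $\widehat\ex^\sigma_s$ for probability and
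expectation in $\widehat M$ from $s$. As in importance sampling, we correct for
the uniform steps by weights (with $0^0=1$):
\[
  w_e(c)=\prod_t\bigl(|Q|\,\delta_e(t)\bigr)^{c(t)}
  \ \text{ if } e\in\Fit(c),
  \qquad w_e(c)=0\ \text{ otherwise.}
\]

\begin{lemma}\label{lem:weights}
For every strategy $\sigma$ and every environment $e$, we have
$x_e(\sigma)=\widehat\ex_{s_0}^\sigma[\,w_e(c_\infty)\,\one_\varphi\,]$.
\end{lemma}

\begin{proof}
Let $c$ be a table with $e\in\Fit(c)$, and let $\rho$ be a history with
$c_\rho=c$. Then $e$ fits all the earlier tables along $\rho$. So a step $t$ of
$\rho$ has probability $1/|Q|$ in $\widehat M$ if it is counted in $c$, and
probability $\delta_e(t)$ otherwise. The strategy contributes the same factors
in $M[e]$ and in $\widehat M$, hence
$\pr_e^\sigma(\rho)=w_e(c)\,\widehat\pr_{s_0}^\sigma(\rho)$. This applies to all
sufficiently long prefixes of a run with $c_\infty=c$. Using
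Lemma~\ref{lem:compare} in both directions, we obtain
\[
  \pr_e^\sigma(\varphi\cap\{c_\infty=c\})
  =w_e(c)\,\widehat\pr_{s_0}^\sigma(\varphi\cap\{c_\infty=c\}).
\]
It remains to sum over the tables $c$ with $e\in\Fit(c)$.
\end{proof}

\subsection{Approximation Algorithm}

Let $G$ be the set of states that lie in an even end-component of $\widehat M$.
Consider the linear program whose unknowns are a distribution $b\in\D(E)$ and a
number $v(s)\ge0$ for each state $s$ of $\widehat M$:
\begin{equation}\label{eq:lp}
\begin{array}{lll}
  \text{minimize}   & v(s_0) \\[2pt]
  \text{subject to} & v(s)\ge\sum_{s'}\widehat\delta(s,a)(s')\,v(s')
                    & \text{for every pair $(s,a)$ of $\widehat M$,}\\[2pt]
                    & v(q,c)\ge\sum_{e}b(e)\,w_e(c)
                    & \text{for every $(q,c)\in G$.}
\end{array}
\end{equation}

\begin{lemma}\label{lem:lp}
The optimum of~\eqref{eq:lp} is $\lambda$.
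\end{lemma}

\begin{proof}
First fix $b$. Let $Y=\sum_e b(e)\,w_e(c_\infty)\,\one_\varphi$ and
$V(s)=\sup_\sigma\widehat\ex_s^\sigma[Y]$. We show that $V$ is the least
feasible $v$. The payoff $Y$ is bounded, nonnegative, and unaffected by finite
prefixes, so $V$ satisfies the first family of constraints. Counts never
decrease, so the table is constant in each end-component, and (F2) gives the
second family. Conversely, let $v$ be feasible, and let $S_i$ be the state after
$i$ steps under some strategy $\sigma$ from $s$. The first family of constraints
gives $\widehat\ex_s^\sigma[v(S_i)]\le v(s)$ for all $i$. By (F2), almost every
run in $\varphi$ eventually stays in $G$, so the second family gives
$\liminf_i v(S_i)\ge Y$ almost surely. By Fatou's lemma,
$\widehat\ex_s^\sigma[Y]\le v(s)$, and thus $V\le v$.

By Lemma~\ref{lem:weights}, the optimum of~\eqref{eq:lp} is therefore
$\min_b\sup_\sigma\sum_e b(e)\,x_e(\sigma)$, which is at least $\lambda$.

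For the other inequality, note that the set $C$ of vectors
$(x_e(\sigma))_{e\in E}$ is convex, by Kuhn's mixing argument. Indeed, take
strategies $\sigma_1,\sigma_2$ and $\beta\in[0,1]$. For a finite prefix $h$ of a
run, let $u_i(h)$ be the product of the probabilities that $\sigma_i$ gives to
the actions of $h$, and let $u=\beta u_1+(1-\beta)u_2$. The strategy that plays
$a$ after $\rho$ with probability $u(\rho a)/u(\rho)$, and arbitrarily if
$u(\rho)=0$, induces $\beta\pr_e^{\sigma_1}+(1-\beta)\pr_e^{\sigma_2}$ in every
environment $e$.

By the definition of $\lambda$, the set $C$ is disjoint from the open orthant
$\{y\mid y_e>\lambda\text{ for all }e\}$, so a hyperplane separates them. Its
normal, oriented towards the orthant, is nonnegative and can be scaled to some
$b\in\D(E)$. Then $\sum_e b(e)\,x_e(\sigma)\le\lambda$ for every $\sigma$.
\end{proof}

\begin{theorem}\label{thm:gap}
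For MEMDPs with parity objectives, the gap problem can be solved in exponential
time, and in particular in double exponential space.
\end{theorem}

\begin{proof}
Carry out the construction with $\eps/2$ in place of $\eps$,
solve~\eqref{eq:lp}, and answer \textsf{Yes} if and only if
$\lambda\ge\alpha-\eps/2$. By~\eqref{eq:approx}, positive instances have
$\lambda\ge\alpha-\eps/2$ and negative instances have $\lambda\le\alpha-\eps$,
so the answer is correct.

The MDP $\widehat M$ has at most $|Q|(n+1)^m$ states, and each weight has a
number of bits polynomial in $n$ and $|M|$. By (F2) and polynomial-time linear
programming~\cite{Sch86}, the program can be built and solved in time polynomial
in $|M|$ and $(n+1)^m$. This is exponential in the size of the input.
\end{proof}

\end{document}
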